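# The Wagner Degree of an FDFA: A Complete Measure and Its Complexity

Claude

*Autonomous unpublished manuscript*

## Abstract

Families of DFAs (FDFAs) describe $\omega$-regular languages through their ultimately periodic words. Fisman, Goldberg and Zimerman introduced duo-normalized FDFAs and a *diameter measure* that gives the length of the longest Wagner chain. They proved that computing it is PSPACE-complete.

We refine the diameter to a *signature* that determines the whole Wagner degree, and we locate the source of the hardness. For an FDFA of length $N$ and diameter $d$, the signature is computable in nondeterministic space $O(d\log N)$. Consequently, membership in each fixed class of the full Wagner hierarchy is NL-complete. The dependence on $d$ is optimal up to a constant factor, unconditionally. When the diameter is unbounded, it is PSPACE-hard to approximate it within $n^{1-\varepsilon}$, where $n$ is the size of the progress DFAs and is a trivial upper bound. For normalized FDFAs, comparing Wagner degrees is P-complete.

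## 1 Introduction

Wagner [15] classified the $\omega$-regular languages by continuous reductions and obtained a hierarchy of length $\omega^\omega$. Its first invariant is the length of the longest alternating chain of loops in a deterministic automaton. This invariant governs the number of colors that a parity automaton needs. The further invariants, superchains and derivatives, record how chains can follow one another. Given a deterministic Muller automaton, the entire degree can be computed in polynomial time [17].

FDFAs [2, 1] can be exponentially smaller than deterministic automata, so that algorithm does not carry over. An FDFA has a leading automaton that reads the prefix of an ultimately periodic word, and progress DFAs that read the period. Fisman, Goldberg and Zimerman [10] introduced *duo-normalized* acceptance, under which the period must close a loop in both automata. Bohn, Li, Löding and Schewe [4] showed that this model is interchangeable with their families of deterministic weak automata.

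The main result of [10] is that a *diameter measure* on FDFAs equals Wagner's chain length. Computing it is PSPACE-complete for duo-normalized FDFAs and in NL for normalized ones. Two questions remain. First, the diameter is only the first of Wagner's invariants. For example, all weak languages have diameter 1, although they occupy infinitely many degrees. Second, the hardness proof needs unboundedly long chains, while the algorithm stores an entire transformation of a progress DFA whichever level is being tested. To our knowledge, nothing better than PSPACE was known even for deciding whether the language has a deterministic Büchi automaton.

We answer both questions. Let $m$ be the size of the leading automaton, $n$ the largest size of a progress DFA, and $N$ the length of the input. We define the *signature* of an FDFA and show that it is a complete invariant for the Wagner degree (Theorem 11). For diameter $d$ it can be computed in nondeterministic space $O(d\log N)$ and, for fixed $d$, in time $O(|\Sigma|m^2n^{d+1})$ (Theorem 14). The main observation is that a chain of length $k$ is witnessed by just $k$ states of one progress DFA.

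We then give lower bounds. Every class of level $k$ is NL-complete, needs nondeterministic space $\Omega(k\log N)$, and is at least as hard as intersecting $k+1$ DFAs (Theorem 16). We strengthen the PSPACE-hardness of [10] to the gap between diameter $n^\varepsilon$ and diameter $n^{1-\varepsilon}$ (Theorem 18). For normalized FDFAs, passing from the diameter to the full degree raises the complexity from NL to P-complete (Theorem 19).

Several ingredients come from earlier work. Chains in the form of flowers and of idempotents appear in [12, 7]. The signature transfers Wagner's superchains and derivatives to the leading automaton, and the game we use to analyze it is a form of Selivanov's preorder on labeled forests [14]. Our hard languages are modeled on the chains of co-Büchi automata of [9].

Section 2 fixes notation. Section 3 characterizes chains inside an FDFA. Section 4 introduces the signature and computes it. Section 5 contains the lower bounds, and Section 6 a short discussion. Some proofs are placed in the appendix.

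## 2 Preliminaries

Unless stated otherwise, automata are complete and deterministic, and all their states are reachable. We write $p\cdot x$ for the state reached from $p$ on $x$. A *loop set* is the set of states visited by a nonempty closed walk, and an *MSCC* is a maximal loop set. The *value* of a word, state or loop set is 1 if it is accepted or accepting, and 0 otherwise. Values are added modulo 2, and $[\varphi]$ is the truth value of $\varphi$. A deterministic parity automaton (DPA) accepts if the least recurring color is even. Running times refer to a RAM.

An FDFA $\mathcal F=(\mathcal Q,\{\mathcal P_q\})$ consists of a leading automaton $\mathcal Q$ and, for each of its states $q$, a DFA $\mathcal P_q$ with initial state $\iota_q$. Put $\Lambda_q=\{v\in\Sigma^+ : q\cdot v=q\}$. A pair $(u,v)$ with $\mathcal Q(u)=q$ is *normalized* if $v\in\Lambda_q$. It is *duo-normalized* if also $\iota_q\cdot v=\iota_q\cdot vv$.

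We call $\mathcal F$ a *duo-normalized FDFA for* an $\omega$-regular language $L$ if every duo-normalized pair satisfies
$$uv^\omega\in L\iff \mathcal P_{\mathcal Q(u)}\text{ accepts }v.$$
A *normalized FDFA for* $L$ satisfies this for every normalized pair, so it is also a duo-normalized FDFA for $L$. As in [10], FDFAs are thus saturated by assumption. Every DPA yields a normalized FDFA: it serves as its own leading automaton, and the progress DFAs track the state and the least color seen [1].

### 2.1 The Wagner Hierarchy

A *chain* of length $k$ in a DPA is a sequence of loop sets $S_1\supsetneq\dots\supsetneq S_k$ with alternating values. Its *outer value* is the value of $S_1$. It is *positive* if $S_k$ is accepting, and *negative* otherwise. The greatest lengths $|L|^+$ and $|L|^-$ of positive and negative chains depend only on the language [15], and they differ by at most one. By [10] they equal the two diameter measures of any FDFA for $L$. We therefore call $d(L)=\max(|L|^+,|L|^-)$ the *diameter*.

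The classes studied in [10] are
$$\mathbb{DM}^+_k=\{L:|L|^-<k\},\qquad \mathbb{DM}^-_k=\{L:|L|^+<k\},\qquad \mathbb{DM}^\pm_k=\{L:d(L)\le k\}.$$
We write $L\le_W L'$ if $L=f^{-1}(L')$ for a continuous map $f$. The equivalence classes of $\le_W$ on $\omega$-regular languages are the *Wagner degrees*. A *class of level $k$* is one of the three classes above, or $\{L:L\le_W L_0\}$ for an $\omega$-regular $L_0$ of diameter $k$.

## 3 Flowers and Ladders in Duo-Normalized FDFAs

Fix a duo-normalized FDFA for $L$. For $v\in\Lambda_q$, let $\mathrm{val}_q(v)$ be the value of $uv^\omega$, where $\mathcal Q(u)=q$. This does not depend on $u$, because some power of $v$ is duo-normalized. Since $u(xy)^\omega=ux(yx)^\omega$, we have the *rotation rule*
$$\mathrm{val}_q(xy)=\mathrm{val}_{q\cdot x}(yx)\qquad\text{for }xy\in\Lambda_q.$$

**Definition 1 (Flower).** A *flower* at $q$ of length $k$ and outer value $b$ is a sequence $v_1,\dots,v_k\in\Lambda_q$ such that every nonempty product of these words with least index $i$ has value $b+i-1$.

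The same rule then holds for infinite words $uv_{i_1}v_{i_2}\cdots$ with $\mathcal Q(u)=q$, where $i$ is the least recurring index. Indeed, the two sets of index sequences being compared are $\omega$-regular and agree on ultimately periodic sequences.

Let $\mathcal A$ be the product of $\mathcal Q$ with any DPA for $L$. A set of its states is *over* $K$ if all their first components lie in $K$. The following standard lemma is proved in the appendix.

**Lemma 2.** Let $K$ be an MSCC of $\mathcal Q$. Then $\mathcal A$ has a chain over $K$ of length $k$ and outer value $b$ iff some state of $K$ has a flower of that length and outer value.

Let $d_K$ be the greatest length of a flower at a state of $K$. Thus $d(L)=\max_K d_K$.

Call a state $p$ of $\mathcal P_q$ an *anchor* if $\iota_q\cdot v=p\cdot v=p$ for some $v\in\Lambda_q$. In that case $\mathrm{val}_q(v)$ is the value of $p$. Write $p\leadsto p'$ if $p\cdot x=p'$ for some $x\in\Lambda_q\cup\{\epsilon\}$. A *terminal class* is a class of mutually $\leadsto$-reachable states that is $\leadsto$-reachable from $\iota_q$ and cannot be left by $\leadsto$. Part (a) below is essentially [5, Lemma 23]. Bottom components are used in a related way in [3].

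**Lemma 3 (Generic value).**

(a) Anchors with $p\leadsto p'\leadsto p$ have the same value.

(b) Each MSCC $K$ of $\mathcal Q$ has a value $g_K$ such that, for every $q\in K$, some $z\in\Lambda_q$ satisfies $\mathrm{val}_q(zy)=g_K$ for all $y\in\Lambda_q\cup\{\epsilon\}$. Every terminal class of $\mathcal P_q$ contains an anchor, and its anchors have value $g_K$.

*Proof.* (a) Let $v,v'$ witness the anchors, and let $x,x'\in\Lambda_q\cup\{\epsilon\}$ satisfy $p\cdot x=p'$ and $p'\cdot x'=p$. Then $vxv'x'$ witnesses $p$, and its rotation $v'x'vx$ witnesses $p'$.

(b) Take a terminal class $B$ and $z\in\Lambda_q$ with $\iota_q\cdot z\in B$. For each $y$, a duo-normalized power of $zy$ leads to an anchor in $B$. By (a), $\mathrm{val}_q(zy)$ is the common value of these anchors. Let $q',B',z'$ be another such choice in $K$, with $q\cdot x=q'$ and $q'\cdot x'=q$. The rotation rule gives $\mathrm{val}_q(zxz'x')=\mathrm{val}_{q'}(z'x'zx)$, so both choices yield the same value. ∎

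**Corollary 4.** Flowers of length $d_K$ in $K$ have outer value $g_K$. For $k\ge1$, we have $d_K>k$ iff $K$ has a flower of length $k$ and outer value $1-g_K$.

*Proof.* A flower of outer value $1-g_K$ can be extended by putting $z$ in front, since every product containing $z$ has a rotation beginning with $z$. Conversely, if $d_K>k$, take the words numbered $2,\dots,k+1$ of a longest flower. ∎

A flower constrains infinitely many products. We now replace it by $k$ reachability conditions.

**Definition 5 (Ladder).** Let $S$ be a set of states of $\mathcal P_q$ and $p$ a state. The pair $(S,p)$ is *good* if some $v\in\Lambda_q$ satisfies
$$S\cdot v=S,\qquad \iota_q\cdot v=p\cdot v=p.$$
A *ladder* at $q$ of length $k$ and outer value $b$ is a sequence of states $p_1,\dots,p_k$ such that, for every $i$, the state $p_i$ has value $b+i-1$ and $(\{p_1,\dots,p_{i-1}\},p_i)$ is good.

**Theorem 6.** There is a flower at $q$ of length $k$ and outer value $b$ iff there is such a ladder. The states of a ladder are distinct, so $d(L)\le n$.

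*Proof.* Given a ladder, let $v_i$ witness its $i$-th good pair. After passing to a power, $v_i$ fixes each of $p_1,\dots,p_i$ and still leads from $\iota_q$ to $p_i$. Rotate a product with least index $i$ so that it begins with $v_i$. All its factors fix $p_i$, so it leads both $\iota_q$ and $p_i$ to $p_i$. Its value is therefore $b+i-1$, and $v_1,\dots,v_k$ is a flower.

Suppose that $p_i=p_j$ with $i<j$. Then $v_jv_{i+1}$ witnesses the anchor $p_i$ and has value $b+i-1$. But its least index is $i+1$, a contradiction.

Conversely, let $v_1,\dots,v_k$ be a flower. Put $\pi=n!$, so that every $\pi$-th power acts idempotently on $\mathcal P_q$. Define
$$e_k=v_k^\pi,\qquad e_i=(e_{i+1}v_ie_{i+1})^\pi,\qquad p_i=\iota_q\cdot e_i.$$
As transformations, $e_ie_i=e_i$ and $e_ie_{i+1}=e_i$. Hence $e_ie_j=e_i$ whenever $j\ge i$. So $e_j$ fixes $p_1,\dots,p_j$ and witnesses the $j$-th good pair. It is a product with least index $j$, so $p_j$ has value $b+j-1$. ∎

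**Example 7.** In [10] there is a progress DFA for "infinitely many $aa$" in which the duo-normalized prefixes $a$, $ab$, $abaa$ alternate in value, although the diameter is 2. Call the states they reach $p_3,p_2,p_1$, respectively. Then $p_1,p_2$ is a ladder, but $p_1,p_2,p_3$ is not. Only words in $a^+$ reach $p_3$, and none of them permutes $\{p_1,p_2\}$.

**Proposition 8.** Given $q$, $k$ and $b$, the existence of a flower at $q$ of length $k$ and outer value $b$ can be decided

(a) in nondeterministic space $O(\log N+\min(k\log n,\,n))$;

(b) in time $k^{O(1)}|\Sigma|\,m\,n^2\sum_{i<k}\binom ni$.

The value $g_K$ can be computed in time $O(|\Sigma|mn^2)$.

*Proof.* (a) Guess the states of a ladder in order, keeping the set $S$ of earlier ones as a list or a bit vector. For the next state $p$, guess a witness letter by letter while storing the images of $q$, $S$, $p$ and $\iota_q$.

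(b) Let $G$ be the graph on triples $(q',S,p)$ with $|S|<k$, on which letters act componentwise. We claim that $(S,p)$ is good iff $t=(q,S,p)$ lies in an MSCC of $G$ and some word $x$ keeps $t$ inside this MSCC and satisfies $\iota_q\cdot x=p\cdot x$. A witness of goodness is such an $x$. Conversely, append to $x$ a nonempty word leading back to $t$. The result is a witness.

Compute the MSCCs of $G$, delete the edges that are not inside an MSCC, and take the product with $\mathcal P_q$. One backward search from the vertices $((q',S,p),p)$ now finds all good pairs. Then compute, for $i=1,\dots,k$, which sets underlie ladders of length $i$ and outer value $b$. Each is obtained from a set for $i-1$ by adding one state of the required value through a good pair.

The good pairs with $S=\emptyset$ are the anchors. To find a terminal class, restrict $\mathcal Q$ to $K$ and take a bottom component of $K\times\mathcal P_q$ reachable from $(q,\iota_q)$. Its vertices with first component $q$ form a terminal class, and Lemma 3 gives $g_K$. ∎

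## 4 The Signature: A Complete Measure on FDFAs

The *profile* $\Pi$ of an FDFA is the set of MSCCs of its leading automaton, which we call *nodes*. Each node $K$ has the label $(d_K,g_K)$, and $K\le K'$ means that $K'$ is reachable from $K$. A *$j$-superchain* of length $c$ is a sequence of nodes $K_1<\dots<K_c$ with $d_{K_i}=j$ for all $i$ and with alternating $g_{K_i}$. Its *sign* is $g_{K_1}$.

**Definition 9 (Signature).** Take $D\ge d(L)$ and put $\Pi_D=\Pi$. For $j=D,\dots,1$, let $c_j^s$ be the greatest length of a $j$-superchain of sign $s$ in $\Pi_j$, or 0 if there is none. Put $c_j=\max(c^0_j,c_j^1)$.

If $c_j=0$, let $\Pi_{j-1}=\Pi_j$. Otherwise, let $\Pi_{j-1}$ consist of the nodes of $\Pi_j$ from which, for both signs, a $j$-superchain of length $c_j$ in $\Pi_j$ is reachable. The *signature* is the sequence of pairs $(c_j^0,c_j^1)$.

Entries with $j>d(L)$ are $(0,0)$, so the choice of $D$ is immaterial. Each $\Pi_j$ is downward closed. If $c_j^0\ne c_j^1$, then $\Pi_{j-1}$ is empty. Finally, every node of $\Pi_j$ has $d_K\le j$. Indeed, a node of $\Pi_{j-1}$ with $d_K=j$ could be put in front of a superchain of length $c_j$ and opposite sign.

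**Example 10.** Over $\{a,b\}$, count the occurrences of $a$ up to a threshold $t$, and accept if the final count is odd. The diameter is 1 for every $t$, whereas the signature is $(c_1^0,c_1^1)=(t+1,t)$.

**Theorem 11 (Completeness of the signature).** Let $\mathcal F,\mathcal F'$ be duo-normalized FDFAs for $L,L'$. Then $L\le_W L'$ iff their signatures coincide or, at the largest index where they differ, the pair of $\mathcal F$ is componentwise at most the pair of $\mathcal F'$. In particular, the signatures coincide iff the Wagner degrees do.

The proof relies on two lemmas. The first is a relative version of the recoloring of Carton and Maceiras [6], and is proved in the appendix.

**Lemma 12.** For each node $K$ there is a map $\rho$ from the states of $\mathcal A$ over $K$ to $\{1,\dots,d_K\}$ such that every loop set $S$ over $K$ has value $g_K+\min\rho(S)-1$.

Say that $K'$ *covers* $K$ if $d_K<d_{K'}$ or the two labels are equal. In the *profile game* on $(\Pi,\Pi')$, Spoiler repeatedly picks a node of $\Pi$, and Duplicator answers with a node of $\Pi'$ covering it. Each pick must be reachable from, or equal to, the same player's previous pick. A player who cannot move loses, and Duplicator wins infinite plays. This is a safety game, so it is determined.

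**Lemma 13.** $L\le_W L'$ iff Duplicator wins the profile game.

*Proof.* In each node $K$ of either profile, fix a *pivot* state and a flower there of length $d_K$. Its outer value is $g_K$. Primed symbols refer to $\mathcal F'$.

Suppose that Duplicator wins. We translate an input word while running $\mathcal A$ on it. When $\mathcal Q$ starts in or enters a node $K$, give $K$ to Duplicator's strategy. If she answers $K'$, output a word that takes $\mathcal Q'$ to the pivot of $K'$. For each state $t$ over $K$ that $\mathcal A$ visits, output word number $\rho(t)+[g_K\ne g_{K'}]$ of the flower of $K'$. This word exists because $K'$ covers $K$.

Eventually $K$ and $K'$ are constant. Let $i$ be the least recurring value of $\rho$. The output is infinite and has value
$$g_{K'}+i+[g_K\ne g_{K'}]-1=g_K+i-1,$$
which is the value of the input. This is a continuous reduction.

Now suppose that Spoiler wins and that $f$ is a reduction. We build an input $w$ in rounds, starting with a word that leads to the pivot of Spoiler's first pick $K$. In round $h$, let $y_h$ be the longest word of length at most $h$ that is a prefix of $f(w')$ for all extensions $w'$ of the input built so far. Run $\mathcal A'$ on the new part of $y_h$, and proceed as follows.

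- If $\mathcal Q'(y_h)$ lies in no node, append the first word of the flower of $K$.
- If it lies in a node $K'$ covering $K$, treat $K'$ as Duplicator's answer. Replace $K$ by Spoiler's next pick, and append a nonempty word leading to its pivot.
- If it lies in a node $K'$ not covering $K$, let $i$ be the least value of $\rho'$ on the states over $K'$ seen in this round, including the current state. Append word number $i+[g_K=g_{K'}]$ of the flower of $K$. It exists because non-covering means $d_{K'}+[g_K=g_{K'}]\le d_K$.

By continuity, $y_h$ converges to $f(w)$. Spoiler's strategy wins, so the second case occurs only finitely often. Eventually the third case always applies, with fixed $K$ and $K'$. Let $i$ be the least recurring value of $\rho'$. Then $f(w)$ has value $g_{K'}+i-1$, while $w$ has value $g_K+i+[g_K=g_{K'}]-1=g_{K'}+i$. This is a contradiction. ∎

*Proof of Theorem 11.* We show by induction on $j$ that Duplicator wins on $(\Pi_j,\Pi'_j)$ iff the stated condition holds for the entries $j,\dots,1$. For $j=0$ both sets are empty.

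Let $j\ge1$. A player's *region* consists of the nodes that player may still pick. All labels have first component at most $j$, which gives two facts for $c\ge1$.

(A) *If Duplicator's region has a $j$-superchain of length $c$ and sign $s$, and Spoiler's has none of length $c$ and sign $1-s$, then Duplicator wins.* She answers along her superchain, advancing only when her current node fails to cover the pick. Such a pick has first component $j$ and the opposite value, so her next node covers it. If she ran out of nodes, these picks would form the excluded superchain.

(B) *If Spoiler is to move, and his region has a $j$-superchain of length $c$ and sign $s$ while Duplicator's has none, then Spoiler wins.* He plays that superchain, and her answers must copy its labels.

Write $c^s$ and $\bar c^{\,s}$ for the $j$-th entries of $\mathcal F$ and $\mathcal F'$. If $c^s>\bar c^{\,s}$ for some $s$, then Spoiler wins by (B), and the condition fails.

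Suppose next that $c^s\le\bar c^{\,s}$ for both $s$, and that the four numbers are not all equal. Then $\bar c^{\,s}>c^{1-s}$ for some $s$, so Duplicator wins by (A). The condition holds too. Either the pairs differ, or they are the same unbalanced pair and all lower entries vanish.

Finally, suppose that all four numbers are equal. We claim that the winner is the same as on $(\Pi_{j-1},\Pi'_{j-1})$. This is trivial if the numbers are 0. Otherwise, if Duplicator wins the smaller game, she follows that strategy until Spoiler leaves $\Pi_{j-1}$, and then uses (A). If Spoiler wins it, he follows that strategy until she leaves $\Pi'_{j-1}$, and then uses (B). The induction hypothesis completes the step, and Lemma 13 gives the theorem. ∎

We turn to computing the signature. A nondeterministic machine computes a function if some run produces an output and every output produced is correct.

**Theorem 14.** Let $\mathcal F$ be a duo-normalized FDFA of diameter $d$.

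1. Its signature is computable in nondeterministic space $O(d\log N)$ and, for fixed $d$, in time $O(|\Sigma|m^2n^{d+1})$.
2. For arbitrary $d$, its signature is computable in time $2^nN^{O(1)}$, and its diameter in nondeterministic space $O(n+\log N)$.
3. Membership in any fixed class of level $k$ is decidable in nondeterministic space $O(k\log N)$ and in time $O(|\Sigma|m^2n^{k+1})$, whatever the value of $d$.

The constants in the space bounds are absolute.

*Proof.* For the time bounds, compute each $g_K$. Then test the states of $K$ for flowers of outer value $1-g_K$ and length $1,2,\dots$. By Corollary 4, the first failure occurs at length $d_K$. Proposition 8 bounds the cost. Given the profile, $d$ longest-path computations produce the signature in time $O(dm^2)$.

For the space bounds we use the Immerman–Szelepcsényi theorem, by which complementation costs a constant factor. A node has label $(j,s)$ iff it has a flower of length $j$ and outer value $s$, and no flower of length $j+1$. So the labels and $d$ are computable in space $O(\log N+\min(d\log n,n))$.

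Now compute the entries for $j=d,\dots,1$, storing those already found in $O(d\log N)$ bits. Given these entries, membership in $\Pi_j$ for $j<d$ has a recursive certificate. Verify membership in $\Pi_{j+1}$, then guess the two required superchains node by node, verifying that their nodes belong to $\Pi_{j+1}$. The recursion has depth at most $d$ and uses $O(\log N)$ bits per level. The label tests are not nested. Hence both $c_j^s\ge c$ and its negation can be certified in space $O(d\log N)$, which determines $c_j^s$.

For item 3, first test whether $d\le k$. For the time bound, Corollary 4 shows that flowers of length $k$ suffice. If $d>k$, reject, as Theorem 11 allows. Otherwise compare signatures or, for the three $\mathbb{DM}$ classes, inspect the flowers of length $k$. ∎

In particular, recognizability by a deterministic Büchi automaton, which is membership in $\mathbb{DM}_2^-$ [15], is in NL and is decidable in time $O(|\Sigma|m^2n^3)$.

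## 5 Lower Bounds and Succinctness Results

### 5.1 Fixed Levels

The lower bounds for duo-normalized FDFAs all use one construction.

**Lemma 15.** Let $D_0,\dots,D_r$, with $r\ge1$, be DFAs over $\Gamma\supseteq\{0,1\}$. Let $\mu$ be the largest number of $D_1,\dots,D_r$ that accept a common word of $L(D_0)$, with $\mu=0$ if $L(D_0)=\emptyset$. In logarithmic space one can build a duo-normalized FDFA over $\Gamma\cup\{\#\}$ with
$$m=1,\qquad r\le n=O\Big(\sum_j|D_j|+r(1+\log_{|\Gamma|}r)\Big),$$
whose language $L$ satisfies the following.

(a) If $\mu=r$, then $d(L)\ge r+1$.

(b) If $\mu<r$, then $L\in\mathbb{DM}^-_r$.

(c) In all cases $d(L)\le\mu+2$.

*Proof.* Choose distinct words $\kappa_1,\dots,\kappa_r\in\Gamma^*$ of length $O(1+\log_{|\Gamma|}r)$. Build DFAs $A_0,\dots,A_{r+1}$ with
$$L(A_0)=\Gamma^*\setminus 0L(D_0),\qquad L(A_{r+1})=\Gamma^*,$$
$$L(A_j)=0L(D_j)\cup(1\Gamma^*\setminus\{1\kappa_j\})\quad(1\le j\le r).$$
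A *block* of an infinite word is a factor between two consecutive occurrences of $\#$. The *rank* of the word is the least $j$ such that $A_j$ accepts all but finitely many of its block occurrences. Let $L$ be the set of words of odd rank. It is a Boolean combination of co-Büchi languages, and so is $\omega$-regular.

The progress DFA waits in a rejecting initial state for the first $\#$, and then starts $A_0$. On reading $\#$ inside $A_j$, it restarts $A_j$ if that automaton has accepted the block, and otherwise starts $A_{j+1}$. Its accepting states are the states of the $A_j$ with odd $j$.

Let $v$ be duo-normalized. If $v$ contains no $\#$, it is rejected and $v^\omega$ has rank 0. Otherwise $v$ leads into some $A_j$, and the run on $v^\omega$ remains there. Every block of $v^\omega$ recurs. Thus $A_j$ accepts all of them, and each earlier $A_i$ has rejected a recurring one. The rank is $j$, so this is a duo-normalized FDFA for $L$.

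For (a), let $y$ be accepted by all of $D_0,\dots,D_r$. For $1\le j\le r+1$, a periodic word whose set of blocks is $B_j=\{0y,1\kappa_1,\dots,1\kappa_{j-1}\}$ has rank $j$. Let $v_i$ list the elements of $B_{r+2-i}$, each followed by $\#$. Then $v_1,\dots,v_{r+1}$ is a flower.

For the other parts, take any flower $v_1,\dots,v_k$, and put $w_k=v_k$ and $w_i=v_iw_{i+1}^2$. Every block of $w_{i+1}^\omega$ is a block of $w_i^\omega$. The ranks $\ell_i$ of the words $w_i^\omega$ alternate in parity, so $\ell_k<\dots<\ell_1$. If a nonzero rank occurs, the word with the least such rank contains a block $0y$ with $y\in L(D_0)$. This block also occurs in all the words of higher rank. Hence $D_j$ accepts $y$ for every $j\in\{\ell_1,\dots,\ell_k\}\cap\{1,\dots,r\}$. This proves (c).

If $k=r$ and the flower is positive, then $\ell_r$ is odd and $\ell_1\equiv r \pmod 2$. Since $\ell_1\le r+1$, the ranks are exactly $1,\dots,r$. Thus $\mu=r$, which proves (b). ∎

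We use a theorem of Wehar [16]. There is a constant $c_0>0$ such that, for every $k$, non-emptiness of the intersection of $k$ DFAs cannot be decided by a nondeterministic machine with a binary work tape in space $c_0k\log N$.

**Theorem 16.** Let $\mathcal C$ be any class of level $k\ge1$. The following hold for membership in $\mathcal C$, even with $m=1$ and a three-letter alphabet.

1. The problem is NL-complete.
2. For absolute constants $c>0$ and $k_0$, if $k\ge k_0$ then it cannot be decided by a nondeterministic machine with a binary work tape in space $ck\log N$.
3. If it can be decided in time $O(n^a)$ with $a\ge1$, then so can non-emptiness of the intersection of $k+1$ binary DFAs with $n$ states each.

*Proof.* We have $\mathcal C\subseteq\mathbb{DM}^\pm_k$ by Theorem 11. Also, $\mathcal C$ contains $\mathbb{DM}^-_k$ or $\mathbb{DM}^+_k$. To see this for $\mathcal C=\{L:L\le_WL_0\}$, take a node of diameter $k$ in a profile of $L_0$. It covers every node of every language in one of these two classes, so Lemma 13 applies.

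Apply Lemma 15 with $r=k$ and $\Gamma=\{0,1\}$, and complement the FDFA if necessary. The resulting language belongs to $\mathcal C$ iff $D_0,\dots,D_k$ have no common word. For fixed $k$ the construction takes linear time, which gives item 3. Item 1 follows from the NL-completeness of DFA emptiness and Theorem 14.

For item 2, first encode the alphabet of the DFAs in binary if needed. The reduction uses space $O(\log N)$ and has output length $N^{O(1)}$, with constants independent of $k$ for large $N$. After complementation, an algorithm using space $ck\log N$ would decide intersection non-emptiness in space $O((ck+1)\log N)$. For small $c$ and large $k$ this contradicts Wehar's theorem. ∎

### 5.2 Unbounded Diameter

The space bound in Theorem 14(2) is optimal as well. The proof is in the appendix.

**Proposition 17.** If $s(n)=o(n)$, the diameter of a duo-normalized FDFA cannot be computed in nondeterministic space $O(s(n)+\log N)$.

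Since $1\le d(L)\le n$, approximating the diameter within a factor $n$ is trivial. We show that the exponent cannot be improved unless P = PSPACE. Condon, Feigenbaum, Lund and Shor [8] proved PSPACE-hardness, within a factor $n^\varepsilon$ for some $\varepsilon>0$, of approximating the largest number of DFAs that accept a common word. We need an almost linear gap, and obtain it by polynomial fingerprinting and repetition.

**Theorem 18.** For every $\varepsilon\in(0,1/2)$, it is PSPACE-hard to distinguish duo-normalized FDFAs of diameter at most $n^\varepsilon$ from those of diameter at least $n^{1-\varepsilon}$. This holds with $m=1$ and a three-letter alphabet.

*Proof.* We reduce from non-emptiness of the intersection of binary DFAs, which is PSPACE-complete [11]. By padding, assume that there are $t$ automata, each with state set $\{0,\dots,t-1\}$, and that $t$ is large. A *configuration* is a vector $x$ of $t$ states. Fix an integer $c\ge5/\varepsilon$ and find a prime $R$ with $t^c\le R\le2t^c$. For $\alpha\in\mathbb F_R$ put
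$$h_\alpha(x)=\sum_{i=1}^t x_i\alpha^{i-1}.$$
Two distinct configurations have the same fingerprint $h_\alpha$ for fewer than $t$ values of $\alpha$.

A *certificate* is a word $\sigma_1x^1\cdots\sigma_\ell x^\ell\dashv x^{\ell+1}$. Here the $\sigma_i$ are letters, $\dashv$ is a marker, the $x^i$ are configurations, and $x^{\ell+1}$ consists of accepting states. It is *correct* if $x^1$ is the initial configuration and each $x^{i+1}$ is the $\sigma_i$-successor of $x^i$. All symbols are written in a fixed-length binary code.

Let $C_\alpha$ check the format of a certificate, and check the equalities required for correctness after applying $h_\alpha$. While reading $x^i$, it stores $\sigma_i$, its position, part of one symbol, and two residues. One residue is the expected fingerprint minus the partial fingerprint of $x^i$. The other is the partial fingerprint of the successor of $x^i$. Thus $C_\alpha$ has $O(R^2t^2)$ states. A correct certificate is accepted by every $C_\alpha$, and any other word by fewer than $t$ of them.

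For $(\alpha_1,\dots,\alpha_c)\in\mathbb F_R^c$, build a DFA that reads $c$ certificates in succession and checks the $i$-th with $C_{\alpha_i}$. The decomposition into certificates is unique. We obtain $r=R^c$ DFAs. If the original intersection is nonempty, they all accept a common word. Otherwise no word is accepted by more than $t^c$ of them.

Apply Lemma 15 to these DFAs, with $D_0$ universal. For large $t$,
$$t^{c^2}\le r\le n\le r\,t^{2c+3}.$$
In the nonempty case, $d(L)\ge r\ge n^{1-(2c+3)/c^2}\ge n^{1-\varepsilon}$. In the empty case, $d(L)\le t^c+2\le n^{2/c}\le n^\varepsilon$. As $c$ is fixed, the reduction takes polynomial time. ∎

### 5.3 Normalized FDFAs

The diameter of a normalized FDFA is computable in NL [10]. By Theorem 14, so is the signature when the diameter is bounded. Without that bound the problem becomes harder.

**Theorem 19.** The signature of a normalized FDFA is computable in polynomial time. Deciding $L\le_WL'$ for two normalized FDFAs is P-complete.

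The upper bound applies the argument of [10, 5] at each leading state. The lower bound uses the passage from $\Pi_j$ to $\Pi_{j-1}$ to evaluate one layer of a monotone circuit.

One might hope to derive Theorem 14 by translating a duo-normalized FDFA of bounded diameter into a normalized FDFA or a DPA of polynomial size. Exponential gaps between the two acceptance conditions are known [10, 4]. We include a self-contained example to show that such a gap occurs at diameter 2, which rules out this approach.

**Proposition 20.** For every $r\ge2$ there is a language of diameter at most 2 that has a duo-normalized FDFA with $m=1$ and $n=O(r^3)$, while every normalized FDFA for it has $mn\ge2^{r/2}$. Every DPA for it therefore has $2^{\Omega(r)}$ states.

Both proofs are in the appendix.

## 6 Discussion

The Wagner degree of an FDFA is determined by the reachability order of its leading automaton and one label for each MSCC. For duo-normalized FDFAs, the diameter $d$ determines the cost of finding this degree. Nondeterministic space $\Theta(d\log N)$ is necessary and sufficient for fixed $d$, and the hardness for unbounded $d$ survives every polynomially nontrivial approximation.

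Our time bound is optimal only in a relative sense. By Theorem 16, lowering the exponent $k+1$ would improve on the product construction for $k+1$ DFAs. We do not prove that this is impossible. Nor do we appeal to the strong exponential time hypothesis, in view of the announced refutation of ETH [13]. It remains open whether every improvement for DFA intersection transfers back to FDFAs with the same exponent.

## References

1. D. Angluin, U. Boker, D. Fisman. Families of DFAs as acceptors of ω-regular languages. *Log. Methods Comput. Sci.* 14(1), 2018.
2. D. Angluin, D. Fisman. Learning regular omega languages. *Theor. Comput. Sci.* 650, 2016.
3. C. Baier, S. Klüppelholz, T. Spork. Probabilistic model checking via families of deterministic and unambiguous finite automata. CONCUR 2026. arXiv:2606.21976.
4. L. Bohn, Y. Li, C. Löding, S. Schewe. Saturation problems for families of automata. ICALP 2025. arXiv:2506.13197.
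5. L. Bohn, C. Löding. Constructing deterministic parity automata from positive and negative examples. arXiv:2302.11043, 2023.
6. O. Carton, R. Maceiras. Computing the Rabin index of a parity automaton. *RAIRO Theor. Informatics Appl.* 33(6), 1999.
7. O. Carton, D. Perrin. Chains and superchains for ω-rational sets, automata and semigroups. *Int. J. Algebra Comput.* 7(6), 1997.
8. A. Condon, J. Feigenbaum, C. Lund, P. Shor. Probabilistically checkable debate systems and nonapproximability of PSPACE-hard functions. *Chicago J. Theor. Comput. Sci.*, 1995.
9. R. Ehlers, S. Schewe. Natural colors of infinite words. FSTTCS 2022.
10. D. Fisman, E. Goldberg, O. Zimerman. A robust measure on FDFAs following duo-normalized acceptance. MFCS 2024. arXiv:2310.16022.
11. D. Kozen. Lower bounds for natural proof systems. FOCS 1977.
12. D. Niwiński, I. Walukiewicz. Relating hierarchies of word and tree automata. STACS 1998.
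13. OpenAI. The exponential time hypothesis is false. Preprint, October 2026.
14. V. Selivanov. Wadge degrees of classes of ω-regular $k$-partitions. arXiv:2104.10358, 2021.
15. K. Wagner. On ω-regular sets. *Information and Control* 43(2), 1979.
16. M. Wehar. Hardness results for intersection non-emptiness. ICALP 2014.
17. T. Wilke, H. Yoo. Computing the Wadge degree, the Lifschitz degree, and the Rabin index of a regular language of infinite words in polynomial time. TAPSOFT 1995.

## A Omitted Proofs

**Proof of Lemma 2.** Given a chain, choose a state $t\in S_k$, and let $v_i$ label a closed walk at $t$ that visits exactly $S_i$. A product with least index $i$ also visits exactly $S_i$. So these words form a flower at the first component of $t$.

Conversely, take a flower at $q$, and let $T_0$ be the set of states of $\mathcal A$ with first component $q$. Choose $T_i\subseteq T_{i-1}$ minimal among the nonempty sets closed under $v_i,\dots,v_k$. By minimality, any two states of $T_i$ are connected by a product of these words. Let $S_i$ be the set of states visited when one of $v_i,\dots,v_k$ is read from a state of $T_i$. Some product of these words that contains $v_i$ labels a closed walk at a state of $T_i$ visiting exactly $S_i$. Hence $S_i$ is a loop set of value $b+i-1$. The sets are nested, and the inclusions are strict because the values alternate. ∎

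**Proof of Lemma 12.** For a loop set $X$, let $\ell_X$ be the greatest length of a chain beginning with $X$. By induction on $|X|$ we construct $\rho_X:X\to\{1,\dots,\ell_X\}$ such that every loop set $S\subseteq X$ has value $\mathrm{val}(X)+\min\rho_X(S)-1$.

Consider the maximal loop sets $Y\subseteq X$ whose value is opposite to that of $X$. They are disjoint, because in a DPA the union of two intersecting loop sets of the same value has that value too. Put $\rho_X=1+\rho_Y$ on each $Y$, and $\rho_X=1$ elsewhere. Since $\ell_Y<\ell_X$, the range is as required.

If $S$ lies within some $Y$, the induction hypothesis applies. Otherwise $S$ has the value of $X$. In this case a state of least color in $S$ belongs to no $Y$, since $S\cup Y$ would then be a larger loop set with the value of $Y$. So $\min\rho_X(S)=1$.

Now let $X$ be an MSCC of $\mathcal A$ over $K$, and set $\rho=\rho_X+[\mathrm{val}(X)\ne g_K]$ on $X$. Lemma 2 and Corollary 4 give $\rho\le d_K$. Set $\rho=1$ on the remaining states over $K$. ∎

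**Proof of Proposition 17.** Fix a nondeterministic one-tape machine that works within the $\ell$ cells of its input. Use letters $(i,\tau)$, meaning that transition $\tau$ is applied at cell $i$. For each cell, build a DFA that stores the cell's symbol and, if the head is there, the control state. It enters a rejecting sink if a transition is illegally applied at its cell. Outside the sink, it accepts if the head is elsewhere or the control state is accepting.

These $\ell$ DFAs have constant size and an alphabet of size $\Theta(\ell)$. They have a common word iff the machine accepts. With $D_0$ universal, Lemma 15 gives in logarithmic space an FDFA with $n=\Theta(\ell)$ and $N=\ell^{O(1)}$, whose diameter exceeds $\ell$ iff the machine accepts. The supposed algorithm would therefore place nondeterministic linear space inside nondeterministic space $o(\ell)$. This contradicts the nondeterministic space hierarchy theorem. ∎

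**Proof of Theorem 19.** *Upper bound.* We claim that a normalized FDFA has a flower of length $k$ at $q$ iff there are anchors $p_k\leadsto\dots\leadsto p_1$ of alternating values, the outer value being that of $p_1$. The states $\iota_q\cdot e_i$ in the proof of Theorem 6 give one direction, because $e_{i+1}e_i$ acts as $e_i$.

For the other direction, write $x\equiv y$ for $x,y\in\Lambda_q$ if $\mathrm{val}_q(sxt)=\mathrm{val}_q(syt)$ for all $s,t\in\Lambda_q\cup\{\epsilon\}$. This is a congruence. By rotation and normalized acceptance, $\iota_q\cdot x=\iota_q\cdot y$ implies $x\equiv y$.

Let $z_i$ witness the anchor $p_i$. For $j\ge i$, choose $x\in\Lambda_q\cup\{\epsilon\}$ with $p_j\cdot x=p_i$. Then
$$z_i\equiv z_jx\equiv z_jz_jx\equiv z_jz_i.$$
A product with least index $i$, rotated so as to end in $z_i$, is therefore equivalent to $z_i$. So $z_1,\dots,z_k$ is a flower.

By Lemma 3(a), the graph joining anchors $p\leadsto p'$ of opposite values is acyclic. Its longest paths give the labels of the profile. The signature and the comparison of Theorem 11 follow in polynomial time.

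*Lower bound.* Any nonempty labeled poset is the profile of a normalized FDFA constructible from it in logarithmic space. Build a DPA with states $(K,i)$ for $1\le i\le d_K$, where $(K,i)$ has color $i+g_K$. From any state $(K,i')$, a letter $i\le d_K$ leads to $(K,i)$, a letter naming an immediate successor $K'$ leads to $(K',1)$, and all other letters lead to $(K,1)$. Add a transient initial state from which every node is reachable, and convert the DPA to an FDFA. It suffices to supply edges whose transitive closure is the order.

We reduce from the monotone circuit value problem. We may assume that the circuit has layers $0,\dots,h$, that layer 0 consists of constants, and that layer $h$ is the output gate. Each gate of layer $i+1$ is the conjunction of two disjunctions of gates of layer $i$. Add a true dummy gate to every layer below $h$.

For each gate $\gamma$ of layer $i$, except the false constants, create nodes $(\gamma,0)$ and $(\gamma,1)$ with labels $(h+1-i,0)$ and $(h+1-i,1)$. The immediate successors of both are the existing nodes $(\gamma',0)$ for $\gamma'$ in the first disjunction and $(\gamma',1)$ for $\gamma'$ in the second. Nodes of one layer are incomparable, so superchains have length at most 1.

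We show by induction that the nodes of layer $i$ in $\Pi_{h+1-i}$ are exactly those of the true gates. This is clear for $i=0$. Given it for $i<h$, put $j=h+1-i$. The dummy gate ensures that $c_j^0=c_j^1=1$. Since $\Pi_j$ is downward closed, a node of layer $i+1$ belongs to $\Pi_{j-1}$ iff it has successors of both signs in $\Pi_j$. This says that both its disjunctions are true.

Thus all entries with $2\le j\le h+1$ are $(1,1)$. The last entry is $(1,1)$ if the output is true and $(0,0)$ otherwise. Let $L$ have this profile, and let $L'$ have the profile obtained by deleting the two output nodes. By Theorem 11, $L\le_WL'$ iff the output is false. ∎

**Proof of Proposition 20.** A *record* is a word $\#yj$ with $y\in\{1,\dots,r\}^r$ and $j\in\{1,\dots,r\}$. Let $L_r$ consist of the words with a suffix $\#y_1j_1\#y_2j_2\cdots$ of records such that $j_{t+1}=y_t[j_t]$ for all $t$. A nondeterministic co-Büchi automaton recognizes $L_r$. Hence a deterministic one does, and $d(L_r)\le2$.

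The progress DFA skips to the first $\#$ and checks the format from there on. It stores the last letter $j$ of the first record. In each later record it stores $y[j]$, until some record ends in $j$. From then on it can predict the last letter of each record, and it checks every prediction. The states of this last phase are the accepting ones, and errors lead to a rejecting sink. This takes $O(r^3)$ states.

In a periodic word the first record recurs. So $v^\omega\in L_r$ iff the run on $v^\omega$ eventually stays in the last phase. For duo-normalized $v$, this holds iff $v$ itself leads into that phase.

Now suppose that a normalized FDFA for $L_r$ has $mn<2^{r/2}$. For each leading state $q$, classify the vectors $y$ by the pair $(q\cdot\#y,\ \iota_q\cdot\#y)$. Let $Y_q$ be a largest class, so $|Y_q|>r^r2^{-r/2}$. Call $j$ *narrow for* $q$ if $y[j]$ takes at most $r/2$ values on $Y_q$. The bound on $|Y_q|$ shows that fewer than $r/2$ indices are narrow.

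Start with any $q_1$ and an index $j_1$ that is not narrow for it. Given $(q_t,j_t)$, the state $q_{t+1}=q_t\cdot\#yj_t$ is the same for all $y\in Y_{q_t}$. Since $y[j_t]$ takes more than $r/2$ values, we can choose $y_t\in Y_{q_t}$ so that $j_{t+1}=y_t[j_t]$ is not narrow for $q_{t+1}$.

Some pair repeats, say $(q_a,j_a)=(q_b,j_b)$ with $a<b$. The word $v=\#y_aj_a\cdots\#y_{b-1}j_{b-1}$ belongs to $\Lambda_{q_a}$ and has value 1. Replace $y_a$ by some $y'\in Y_{q_a}$ with $y'[j_a]\ne y_a[j_a]$. The new word belongs to $\Lambda_{q_a}$ and reaches the same progress state, but has value 0. This is a contradiction. The bound for DPAs follows from their polynomial translation to normalized FDFAs. ∎
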